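\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\title{Tight Bounds on the Cost of Relaxed Scheduling\\ for Iterative Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A relaxed priority scheduler gains scalability by returning tasks slightly out of order. An algorithm that must respect dependencies pays for this with wasted steps. Alistarh, Brown, Kopinsky and Nadiradze (PODC 2018) showed that, with relaxation factor $k$, randomized greedy maximal independent set (MIS) wastes $O(k^4\log k)$ steps in expectation on any graph. They also bounded the waste of a general algorithm with $n$ tasks and $m$ dependencies by $O(k^4\log k\cdot m/n)$, and conjectured that the true dependence on $k$ is linear in both cases.

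We determine both bounds up to constant factors and disprove the conjecture. Over all $k$-relaxed schedulers, the worst-case expected waste is $\Theta(k^2)$ for MIS and $\Theta(k^2m/n)$ for general dependencies. For the canonical scheduler, which returns a uniformly random task among the top $k$, the answer for MIS is $\Theta(k\log k)$. The logarithm comes entirely from the start of the execution: if the first $k$ vertices are handled in exact order, this scheduler wastes only $O(k)$ steps.
\end{abstract}

\section{Introduction}

Many sequential algorithms visit their tasks in a random order, and each task depends on only some of the earlier ones. Greedy MIS is the standard example. It accepts a vertex unless an earlier neighbor was accepted, and its dependency chains have logarithmic length~\cite{BFS,FN}.

One way to run such an algorithm in parallel is to place the tasks in a \emph{relaxed} priority scheduler, such as a MultiQueue~\cite{MQ} or a SprayList~\cite{Spray}, and to put back any task that is returned before it is ready. The output is that of the sequential algorithm. The price is the number of tasks put back, called \emph{failed deletes}. Alistarh, Brown, Kopinsky and Nadiradze~\cite{ABKN} introduced a model for this process, with a parameter $k$ measuring the relaxation. Their main theorem says that MIS incurs $\mathrm{poly}(k)$ failed deletes in expectation, whatever the graph. Their second theorem gives $\mathrm{poly}(k)\cdot m/n$ for an arbitrary dependency graph. The proofs yield $O(k^4\log k)$ for both polynomials, and the authors conjectured that both can be replaced by $\Theta(k)$.

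\paragraph{Contribution.} We find the worst-case expected number of failed deletes, for both algorithms and for two classes of schedulers.
\begin{center}
\begin{tabular}{l|c|c|c}
 & Bound of~\cite{ABKN} & All $k$-relaxed schedulers & Uniform top-$k$\\\hline
Greedy MIS & $O(k^4\log k)$ & $\Theta(k^2)$ & $\Theta(k\log k)$\\
General case & $O(k^4\log k\cdot m/n)$ & $\Theta(k^2m/n)$ & $\Theta(k^2m/n)$
\end{tabular}
\end{center}
The upper bounds hold for every graph; Theorem~\ref{thm:lower} gives the ranges of $n$ and $m$ in which we match them. Both parts of the conjecture thus fail, even for the uniform scheduler. The conjectured $O(k)$ bound for MIS does hold for that scheduler after an exact prefix of $k$ steps.

The quadratic upper bounds come from one inequality, valid for every fixed task order. A dependency between tasks at distance $\Delta$ in the order costs $O(k\min\{1,k^2/\Delta^2\})$ failed deletes in an amortized sense. The $O(k\log k)$ bound needs a finer count of dependency chains. For the matching lower bound, we construct graphs on which a constant fraction of the first $k$ vertices stay blocked for $\Omega(k\log k)$ steps.

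\paragraph{Related Work.} The model, the two algorithms and the idea of charging failures to \emph{hot edges} are from~\cite{ABKN}. We know of no later improvement of their bounds. Alistarh, Koval and Nadiradze~\cite{AKN} prove an $O(k^4\log n)$ bound for incremental sorting and Delaunay triangulation. Their schedulers are only required to be fair to the top task.

For the uniform scheduler we use three tools from the study of randomized greedy MIS. The first is the degree reduction argument of Blelloch, Fineman and Shun~\cite{BFS}. The second is the logarithmic depth bound of Fischer and Noever~\cite{FN}, recently extended by Mitrovi\'c and Sheu~\cite{MS}. The third is the path count of Yoshida, Yamamoto and Ito~\cite{YYI}, with the supermartingale proof of Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM}.

The $\Omega(\log n)$ round lower bounds for greedy MIS~\cite{CFK,FN} concern the last vertex to be decided, while we need a constant fraction of the vertices to be slow. Balliu, Ghaffari, Kuhn and Olivetti~\cite{BGKO} prove a node-averaged lower bound of $\Omega(\sqrt{\log n/\log\log n})$ rounds for distributed MIS. Synchronous bounds do not directly apply here, since a vertex with many ready neighbors is eliminated in much less time than it takes to poll a given vertex.

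\section{Executing Iterative Algorithms with a Relaxed Scheduler}

\subsection{Modeling the Scheduler}

The input is a graph $G$ with $n$ vertices and $m$ edges, together with a uniformly random permutation $\pi$ of the vertices. We identify each vertex, or task, with its \emph{label}, which is its position in $\pi$. Smaller labels have higher priority. All tasks start in a queue, and at each step the scheduler returns one of them. The \emph{rank} of a task is its position among those in the queue. A task $u$ in the queue suffers an \emph{inversion} whenever a label larger than $u$ is returned. Throughout, $k\ge2$ is an integer.

\begin{definition}\label{def:relaxed}
A scheduler is \emph{$k$-relaxed} if the following hold for every $\ell\geq1$, conditioned on $\pi$ and on the execution so far.
\begin{enumerate}
\item \textbf{Rank Bound.} The next task returned has rank at least $\ell$ with probability at most $e^{1-\ell/k}$.
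\item \textbf{Fairness Bound.} A given task in the queue suffers at least $\ell$ further inversions before it is next returned with probability at most $e^{1-\ell/k}$.
\end{enumerate}
\end{definition}

This is Definition~1 of~\cite{ABKN}, with the conditioning made explicit; their Claim~1 and Lemma~2 apply the two bounds conditionally on the past. We also allow an extra factor of $e$, so that deterministic schedulers are included. The scheduler may be adaptive, and may know $G$ and $\pi$.

The \emph{window} is the set of the $k$ smallest tasks in the queue, or the whole queue if fewer remain. The \emph{uniform scheduler} returns a uniformly random task of the window. It is $k$-relaxed, and is the canonical example in~\cite{ABKN}.

\subsection{The General Framework}

In the \emph{general algorithm} (Algorithm~2 of~\cite{ABKN}), a task is \emph{blocked} while it has a smaller neighbor in the queue. A returned task that is blocked is reinserted with its old priority, which is a failed delete. Any other returned task is processed and removed. The execution therefore takes $n+F$ steps, where $F$ is the number of failed deletes.

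\subsection{Greedy Maximal Independent Set}

In the \emph{MIS algorithm} (Algorithm~4 of~\cite{ABKN}), every vertex in the queue is \emph{live} or \emph{dead}, and all start live. A vertex is blocked if it is live and has a smaller live neighbor. A returned vertex is treated as follows.
\begin{itemize}
\item If it is dead, it is removed.
\item If it is blocked, it is reinserted, which is a failed delete.
\item Otherwise it \emph{joins} the independent set and is removed, and its neighbors become dead.
\end{itemize}
Again there are $n+F$ steps. The vertices that join are exactly those of the sequential greedy MIS, which we denote by $I$. For $w\notin I$, let $\kappa(w)<w$ be its smallest neighbor in $I$. Greedy maximal matching is this algorithm on the line graph.

\section{Analysis}

We prove the following theorems. Expectations are over $\pi$ and the scheduler. We write $X\lesssim Y$ for $X\le CY$, where $C$, like $c>0$, denotes an absolute constant.

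\begin{theorem}\label{thm:generic}
With any $k$-relaxed scheduler, the general algorithm takes $n+O(k^2m/n)$ steps in expectation.
\end{theorem}

\begin{theorem}\label{thm:mis}
With any $k$-relaxed scheduler, the MIS algorithm takes $n+O(k^2)$ steps in expectation.
\end{theorem}

\begin{theorem}\label{thm:uniform}
With the uniform scheduler, the MIS algorithm takes $n+O(k\log k)$ steps in expectation. If the first $k$ steps instead return the top task, it takes $n+O(k)$ steps in expectation.
\end{theorem}

The first two rest on a common lemma. For the general algorithm, call every edge $(u,w)$ with $u<w$ \emph{hot}. For MIS, the hot edges are the pairs $(\kappa(w),w)$ with $w\notin I$. The \emph{length} of a hot edge $h=(u,w)$ is $|h|=w-u$, and $h$ is \emph{open} while $u$ is in the queue. Both algorithms have the following property:
\begin{equation}\label{eq:open}
\text{if $v$ is blocked, then some open hot edge $(u,w)$ has $w\le v$.}
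\end{equation}
This is immediate for the general algorithm. For MIS, either $v$ or its smaller live neighbor lies outside $I$. Call that vertex $w$. Since $w$ is live, $\kappa(w)$ has not yet joined.

\begin{lemma}\label{lem:main}
For either algorithm, any $k$-relaxed scheduler and any fixed $\pi$,
\[
\E[F\mid\pi]\lesssim k\sum_{h\text{ hot}}\min\{1,\;k^2/|h|^2\}.
\]
\end{lemma}

\paragraph{Proof Outline.} A short edge can pay for $O(k)$ failures. A long edge can cause many failures only after most of the tasks between its endpoints have been removed. We count a class of steps that includes both the failures and the removals that are needed for this. The cost of the long edges then turns out to be a small fraction of the quantity being bounded.

\begin{proof}
Fix $\pi$. Let $b_s$ be the smallest right endpoint of an open hot edge at the start of step $s$, or $\infty$ if none is open. The sequence $b_s$ is nondecreasing. By~\eqref{eq:open}, a returned task smaller than $b_s$ is always removed. Call step $s$ an \emph{overshoot} if it returns a label at least $b_s$, and let $R\ge F$ be the number of overshoots. The top task is never blocked, so fairness gives $\E R=O(nk)<\infty$.

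When $b_s<\infty$, let $h_s$ be the open hot edge ending at $b_s$ with the smallest left endpoint. We charge an overshoot at step $s$ to $h_s$. Let $q_s$ be one plus the number of tasks in the queue that are smaller than $b_s$. Then step $s$ is an overshoot exactly when it returns rank at least $q_s$.

Let $\xi_u$ be the number of inversions that $u$ suffers at steps with $b_s>u$. From the first such step on, $u$ is removed as soon as it is returned. Hence $\Pr[\xi_u\ge\ell]\le e^{1-\ell/k}$. Every overshoot charged to $(u,w)$ is counted in $\xi_u$.

Put $L_j=2^jk$, and let $J$ be a large absolute constant chosen below. A hot edge is \emph{short} if its length is less than $L_J$. For $j\ge J$, it has \emph{class $j$} if its length lies in $[L_j,2L_j)$. For each such $j$, cut the labels into blocks of $L_j$ consecutive labels. For a block $B$, define:
\begin{itemize}
\item $B^+$, the union of $B$ and the two blocks before it;
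\item $X_B$, the number of class-$j$ edges with right endpoint in $B$;
\item $\sigma_B$, the first step with $b_s\ge\min B$.
\end{itemize}
The left endpoints of these $X_B$ edges lie in $B^+\setminus B$. Call $B$ \emph{crowded} if overshoots have removed at least $L_j/4$ labels of $B^+$ before step $\sigma_B$. We split the overshoots into three types, according to the edge $h=(u,w)$ that is charged.

\medskip\noindent\emph{Type 1: $h$ is short, or $h$ has class $j$ and $\xi_u\ge L_j/4$.} A short edge receives at most $\E\xi_u\lesssim k$ charges in expectation. An edge of class $j$ receives at most $\E[\xi_u\mathbf 1\{\xi_u\ge L_j/4\}]\lesssim k4^{-j}$.

\medskip\noindent\emph{Type 2: $h$ has class $j$ and ends in a crowded block $B$.} Such overshoots occur at or after step $\sigma_B$, when all left endpoints of the $X_B$ edges are smaller than $b_s$. Each is an inversion for whichever of these left endpoints leaves the queue last. Condition on the execution before $\sigma_B$, which determines whether $B$ is crowded. By fairness and a union bound, the expected number of these overshoots is at most
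\[
Ck\ln(2+X_B)\lesssim k\,(j+4^{-j}X_B).
\]
Each label lies in at most three sets $B^+$ of class $j$, so at most $12R/L_j$ blocks of that class are crowded. The expected number of overshoots of type~2 is therefore at most
\[
C\,\E R\sum_{j\ge J}j2^{-j}+Ck\sum_{j\ge J}4^{-j}\,\#\{\text{edges of class }j\}.
\]
Here $C$ does not depend on $J$. For large $J$, the first term is at most $\E R/4$.

\medskip\noindent\emph{Type 3: all others.} Now $h$ has some class $j$, it ends in a block $B$ that is not crowded, and $\xi_u<L_j/4$. Consider a label between $u$ and $w$ that was removed while $u$ was in the queue. Either an overshoot removed it before $\sigma_B$, or its removal is counted in $\xi_u$. There are thus fewer than $L_j/2$ such labels, and $q_s\ge L_j/2$.

Let $S$ be the set of steps at which $h_s$ has some class $j\ge J$ and $q_s\ge L_j/2$. Membership in $S$ is determined before the step. By the rank bound, the expected number of overshoots in $S$ is at most
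\[
\E\sum_{s\in S}e^{1-q_s/k}.
\]
The terms for which $s$ is itself an overshoot add up to at most $e^{1-2^{J-1}}R\le R/4$. Every other step removes a task smaller than $b_s$. So, among the remaining steps with a given edge $h_s$ of class $j$, the values $q_s$ are distinct. Their terms add up to at most $\sum_{q\ge L_j/2}e^{1-q/k}\lesssim k4^{-j}$.

\medskip
Adding the three types gives
\[
\E R\le\tfrac12\E R+Ck\sum_{h\text{ hot}}\min\{1,k^2/|h|^2\},
\]
and the lemma follows.
\end{proof}

We have $\sum_{\Delta\ge1}\min\{1,k^2/\Delta^2\}\le2k$. Consequently, if for each $\Delta$ the expected number of hot edges of length $\Delta$ is at most $\mu$, then
\begin{equation}\label{eq:mu}
\E F\lesssim k^2\mu .
\end{equation}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
At most $n-1$ pairs of labels are at distance $\Delta$, and each is an edge with probability $m/\binom n2$. Apply~\eqref{eq:mu} with $\mu=2m/n$.
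\end{proof}

\subsection{Maximal Independent Set}

Say that a vertex \emph{survives $t$} if its label exceeds $t$ and it has no neighbor in $I\cap[1,t]$. This notion depends only on $G$ and $\pi$. Let $a_t$ be the probability that two fixed labels larger than $t$ are adjacent and both survive $t$. By symmetry, the choice of labels does not matter. Put $a_t=0$ for $t>n-2$. Choosing the labels $n-1$ and $n$ shows that $a_t$ is nonincreasing. Choosing $t+1$ and $n$ shows that $a_t=\Pr[n\notin I,\ \kappa(n)=t+1]$. These events are disjoint, so
\begin{equation}\label{eq:a}
\sum_{t\ge0}a_t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
The pair $(t+1,t+1+\Delta)$ is a hot edge exactly when its labels are adjacent and both survive $t$. By~\eqref{eq:a}, we may apply~\eqref{eq:mu} with $\mu=1$.
\end{proof}

\subsection{Maximal Independent Set with the Uniform Scheduler}

A \emph{dependency path} is a path $x_0<x_1<\dots<x_p$ in $G$, with $p\ge0$, in which $x_i\in I$ for even $i$ and $x_{i-1}=\kappa(x_i)$ for odd $i$. Its \emph{span} is $x_p-x_0$. On such a path, each $x_{i+1}$ survives $x_i-1$, and all vertices survive $x_0-1$. We use two known results.

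\begin{lemma}[\cite{FN}; in this form, {\cite[Theorem 3.1]{MS}}]\label{lem:depth}
Let $N\ge2$. In a randomly ordered graph with at most $N$ vertices, with probability at least $1-N^{-5}$ every dependency path has at most $C\log N$ vertices.
\end{lemma}

The statement in~\cite{MS} covers all query paths, which include dependency paths. Smaller graphs can be padded with isolated vertices.

\begin{lemma}[\cite{YYI,DMM}]\label{lem:count}
Condition on the vertices at labels $1,\dots,t$, and let $y,z$ be adjacent vertices not among them. In expectation, there is at most one increasing path $x_0=y,x_1=z,\dots,x_p$ with $p\geq 1$ in which each $x_{i+1}$ survives $x_i-1$.
\end{lemma}

Appendix~\ref{app} proves this conditional form. With $t=0$, it shows that the first $N$ labels contain at most $N^2$ dependency paths in expectation.

We also need the classical fact that, in a graph $H$ with degrees $d(\cdot)$ and for $p\ge1$,
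\begin{equation}\label{eq:walks}
\#\{\text{walks with $p$ edges}\}\le\sum_v d(v)^p .
\end{equation}
Indeed, for a stationary random walk $v_0,v_1,\dots$, the left side equals $2|E(H)|\cdot\E\prod_{i=1}^{p-1}d(v_i)$. By H\"older's inequality this is at most $2|E(H)|\cdot\E\, d(v_0)^{p-1}$, which is the right side.

\begin{lemma}\label{lem:window}
Let $H(t,r)$ be the graph induced by the labels in $(t,t+r]$ that survive $t$. Let $d(j)$ be the degree of label $j$ in it, or $0$ if $j$ does not survive.
\begin{enumerate}
\item[(a)] For each $j\in(t,t+r]$ and $i\ge1$, we have $\Pr[d(j)\ge i]\le(r/(t+r))^i$.
\item[(b)] Let $Y(t,r)=\sum_P2^{|P\cap I|}$, summed over the dependency paths $P$ in $(t,t+r]$ with at least one edge. If $r\le t/16$, then $\E Y(t,r)\lesssim\min\{r,\ r^2a_t+r^3/t^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t+r\le n$, since truncating the interval only improves the bounds.

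(a) Assume $i\le r-1$, as otherwise the probability is zero. Condition on the vertex $v$ at label $j$ and on the set of the other vertices with labels at most $t+r$. Reveal the labels $1,\dots,t$ in turn. If $d(j)\ge i$, then before each revelation $v$ has at least $i$ surviving neighbors in this set. None of them is revealed, since it would enter $I$. This has probability at most
\[
\prod_{g=0}^{t-1}\Big(1-\frac i{t+r-1-g}\Big)=\binom{r-1}{i}\Big/\binom{t+r-1}{i}\le\Big(\frac r{t+r}\Big)^i .
\]

(b) The paths in the sum are increasing paths of $H(t,r)$, and one with $p\ge1$ edges contributes at most $2^p$. Condition on the first $t$ labels and on the set of vertices in $(t,t+r]$. This determines $H(t,r)$ and leaves its order uniform. By~\eqref{eq:walks},
\[
\E Y(t,r)\le\sum_j\E\sum_{p\ge1}\frac{(2d(j))^p}{(p+1)!}\le\sum_j\E\big[e^{2d(j)}-1\big].
\]
Let $q=r/(t+r)$, so that $e^2q\le e^2/17<1/2$. By (a), each term of the last sum is at most $e^2\Pr[d(j)\ge1]+\sum_{i\ge2}(e^2q)^i$. Finally, $\Pr[d(j)\ge1]\le\min\{1,ra_t\}$.
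\end{proof}

\paragraph{Proof Outline.} We explain each blocked vertex by a dependency path whose total waiting time exceeds, roughly, its span. Paths that start among the first $k$ labels are finished after $O(k\log k)$ steps. Paths that start later rarely have a large waiting time, and together they cost $O(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:mis} we may assume $k\ge16$. When fewer than $k$ tasks remain, we add idle steps so that each task in the window is still returned with probability exactly $1/k$. This does not change $F$, and gives
\begin{equation}\label{eq:blocked}
\E F=\frac1k\,\E\sum_s\#\{\text{blocked vertices in the window at step }s\}.
\end{equation}
In the variant with an exact prefix, the first $k$ steps remove the labels $1,\dots,k$ without failures. There we start counting steps after the prefix and ignore those labels.

Let $\tau(v)$ be the first step at which $v$ is in the window. Labels enter the window in order, and after the first step they enter at most one at a time. Hence, for $u<v$,
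\begin{equation}\label{eq:entry}
\tau(v)-\tau(u)\ge\max\{0,\ v-u-k\}.
\end{equation}

\medskip\noindent\emph{Waiting times.} Write $u'\to u$ if there is a dependency path $u',w,u$. For $u\in I$, in increasing order, define
\[
\rho(u)=\max\Big\{\tau(u),\ \max_{u'\to u}f(u')+1\Big\},\qquad
f(u)=\max\{\rho(u)-1,\ \text{the step at which $u$ joins}\},
\]
and let $D_u=f(u)-\rho(u)+1$. From step $\rho(u)$ on, all smaller neighbors of $u$ are dead, and $u$ either has joined or is in the window. Given $\pi$, whether $\rho(u)=s$ is determined before step $s$. So, given $\pi$ and the execution before step $\rho(u)$, the variable $D_u$ is either zero or geometric with mean $k$. In both cases $e^{D_u/2k}$ has conditional expectation at most $2$.

Define the \emph{weight} of a dependency path as $\omega(P)=\sum_{u\in P\cap I}D_u$. If $u'\to u$, then $D_{u'}$ is determined before step $\rho(u)$. Therefore
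\begin{equation}\label{eq:tail}
\Pr[\omega(P)\ge x\mid\pi]\le2^{|P\cap I|}e^{-x/2k}.
\end{equation}

Suppose that $v$ is blocked and in the window at step $s$. If $v\notin I$, let $u=\kappa(v)$. Otherwise let $u=\kappa(w)$ for a smaller live neighbor $w$ of $v$. In both cases $u$ has not joined yet, so $s\le f(u)$. Now $f(u)=\rho(u)-1+D_u$, where $\rho(u)$ equals either $\tau(u)$ or $f(u')+1$ for some $u'\to u$. Unwinding this recursion gives a dependency path $P$ with at least one edge, from some $u_0$ to $v$, such that
\begin{equation}\label{eq:witness}
s\le\tau(u_0)-1+\omega(P).
\end{equation}
Fix one such path and call it the \emph{witness} of $(v,s)$.

\medskip\noindent\emph{Witnesses that start at $u_0\le k$.} With an exact prefix there are none. Otherwise, let $s^*$ be the last step with such a witness, or $0$ if there is none. These witnesses contribute at most $\E s^*$ to~\eqref{eq:blocked}.

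Here $\tau(u_0)=1$ and $v\le k+s$. So if $x\ge k$ and $x<s^*\le2x$, the first $3x$ labels contain a dependency path of weight more than $x$. By Lemmas~\ref{lem:depth} and~\ref{lem:count} and by~\eqref{eq:tail}, this has probability at most
\[
(3x)^{-5}+(3x)^2\,2^{C\log(3x)}e^{-x/2k}.
\]
Multiply by $2x$ and sum over $x=2^ix_0$, $i\geq0$, where $x_0=\lceil C'k\ln k\rceil$ and $C'$ is a large constant. This gives $\E s^*\le x_0+O(1)=O(k\log k)$.

\medskip\noindent\emph{Witnesses that start at $u_0>k$.} For an integer $x\ge2$, let $A_x$ be the set of last vertices of dependency paths that start after $k$ and have at least one edge, span at most $xk$, and weight at least $(x-2)k$.

Fix $v$, and consider the last step $s$ at which $v$ has a witness $P$ starting after $k$. By~\eqref{eq:entry} and~\eqref{eq:witness}, the number of such steps is at most $s-\tau(v)+1\le\omega(P)$, and the span of $P$ is at most $\omega(P)+k$. Taking $x=\lceil\omega(P)/k\rceil+1$, we find that $v\in A_x$ and that $v$ has at most $xk$ such steps. These witnesses therefore contribute at most $\sum_{x\ge2}x\,\E|A_x|$ to~\eqref{eq:blocked}. By the claim below, this sum is $O(k)$, which proves both statements of the theorem.
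\end{proof}

\begin{claim}
For every $x\ge2$, we have $\E|A_x|\lesssim kx^3\exp(-cx/\ln x)$.
\end{claim}

\begin{proof}
Let $\Delta=xk$. A path of span at most $\Delta$ that starts after $32\Delta$ lies in $(i\Delta,(i+2)\Delta]$ for some $i\ge32$. By~\eqref{eq:tail} and Lemma~\ref{lem:window}(b), such paths contribute at most
\[
e^{-(x-2)/2}\sum_{i\ge32}\E Y(i\Delta,2\Delta)\lesssim e^{-x/2}\sum_{i\ge32}\big(\Delta^2a_{i\Delta}+\Delta/i^2\big)\lesssim\Delta e^{-x/2}.
\]
The last step uses~\eqref{eq:a} and the monotonicity of $a_t$.

The remaining paths lie in $(k,N]$, where $N=\min\{n,33\Delta\}$. Cut this range into $\beta=O(\ln x)$ intervals of the form $(t,t+\lfloor t/16\rfloor]$, truncating the last one. A path of weight at least $(x-2)k$ has a subpath that lies in one interval, has both ends in $I$, and has weight at least $(x-2)k/\beta$. For $u\in I\cap(k,N]$, let
\[
y(u)=\min\Big\{1,\ e^{-(x-2)/2\beta}\sum_P2^{|P\cap I|}\Big\},
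\]
where $P$ ranges over the dependency paths that end at $u$ and lie in its interval. Let $y(u)=0$ for $u\notin I$. By~\eqref{eq:tail}, $y(u)$ bounds the probability, given $\pi$, that $u$ ends such a heavy subpath. By Lemma~\ref{lem:window}(b), with one-vertex paths counted separately,
\[
\E\sum_uy(u)\lesssim Ne^{-(x-2)/2\beta}.
\]
Let $Z(u)$ be the number of dependency paths in $(k,N]$ that start at $u$. The remaining paths contribute at most $\E\sum_uy(u)Z(u)$ to $\E|A_x|$.

Let $w_i(u)$ be the number of walks with $i$ edges from $u$ in $H(k,N-k)$, and let $W(u)=1+w_1(u)+w_2(u)$. Condition on the set of the first $N$ vertices and on the first $u$ labels. This determines $y(u)$ and $W(u)$. Apply Lemma~\ref{lem:count}, in the graph on those $N$ vertices, to each possible second edge of a path from $u$. It shows that the conditional expectation of $Z(u)$ is at most $W(u)$.

Since $\sum_uw_i(u)^2$ counts walks with $2i$ edges, \eqref{eq:walks} and Lemma~\ref{lem:window}(a) give
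\[
\E\sum_uW(u)^2\lesssim\sum_u\E\big[1+d(u)^4\big]\lesssim N(N/k)^4\lesssim Nx^4 .
\]
By the Cauchy--Schwarz inequality and $y(u)^2\le y(u)$,
\[
\E\sum_uy(u)Z(u)\le\Big(\E\sum_uy(u)\Big)^{1/2}\Big(\E\sum_uW(u)^2\Big)^{1/2}\lesssim Nx^2e^{-(x-2)/4\beta}.
\]
As $N\le33xk$ and $\beta=O(\ln x)$, the claim follows.
\end{proof}

\section{Lower Bounds}

\begin{theorem}\label{thm:lower}
The following hold for all sufficiently large $k$.
\begin{enumerate}
\item[(a)] There is a $k$-relaxed scheduler, which sees only priorities and reinsertions, with two properties. For every even $n\ge2k^2$, the MIS algorithm has $\E F=\Omega(k^2)$ on a perfect matching with $n$ vertices. For all $n$ and $1\le m\le n^2/(4k^2)$, the general algorithm has $\E F=\Omega(k^2m/n)$ on some graph with $n$ vertices and $m$ edges.
\item[(b)] For every $n\ge k^2$ there is a graph with $n$ vertices and $m=\Theta(n^2/k^2)$ edges on which the general algorithm with the uniform scheduler has $\E F=\Omega(k^2m/n)$.
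\item[(c)] For every $n\ge k$ there is a graph with $n$ vertices on which the MIS algorithm with the uniform scheduler has $\E F=\Omega(k\log k)$.
\end{enumerate}
\end{theorem}

\subsection{Quadratic Lower Bounds}

\begin{proof}[Proof of (a)]
The scheduler cuts the labels into blocks of $k$ and serves the first block that still meets the queue. Its \emph{target} is the most recently reinserted task, if that task is in the queue, and otherwise the last remaining task of the block. It scans the queue from the top, stopping at each task with probability $q=2/k$ and at the target with probability $1$. It returns the task at which it stops.

For $\ell\ge2$, the rank is at least $\ell$ with probability at most $(1-q)^{\ell-1}\le e^{-\ell/k}$. A task suffers $\ell$ further inversions with probability at most $(1-q)^\ell\le e^{-\ell/k}$. So the scheduler is $k$-relaxed, even without the factor $e$ in Definition~\ref{def:relaxed}.

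Suppose that a block contains exactly one edge $(u,w)$. In both settings of (a), only $w$ can fail while this block is served, and $w$ is blocked until $u$ is returned. Let $\alpha=(1-q)^k\ge1/16$. A scan that reaches $u$ stops there with probability $q$, and stops at $w$ with probability at least $\alpha q$. Hence $w$ is returned before $u$ with probability at least $\alpha/2$. After that $w$ is the target, and a scan that reaches $u$ stops at $w$ with probability at least $\alpha$. The block thus causes at least $(\alpha/2)(\alpha/q)=\Omega(k)$ failed deletes in expectation.

Let $G$ be a perfect matching or, for the general algorithm, a uniformly random graph with $m$ edges. Let $X$ be the number of edges in a given full block. In both cases $\lambda=\E X=m\binom k2/\binom n2\le1/4$ and $\E[X(X-1)]\le2\lambda^2$. So $\Pr[X=1]\ge\lambda-2\lambda^2\ge\lambda/2$. Summing over the $\lfloor n/k\rfloor$ full blocks gives $\E F=\Omega(n\lambda)=\Omega(k^2m/n)$. For the matching, $m=n/2$. For the random graph, some outcome attains the average.
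\end{proof}

\begin{proof}[Proof of (b)]
Take a clique on $r=\lceil3n/k\rceil$ vertices and add $n-r$ isolated vertices. Then $m=\Theta(n^2/k^2)$. Only one clique vertex is unblocked at any time. While more than $k$ clique vertices remain, a step therefore removes one of them with probability at most $1/k$. The expected number of steps is at least $(r-k)k\ge2n$, so $\E F\ge n=\Omega(k^2m/n)$.
\end{proof}

\subsection{MIS with the Uniform Scheduler}

\paragraph{Proof Outline.} We use a random graph of Norros--Reittu type~\cite{NR}, with vertex weights spread evenly over $\Theta(\log k)$ scales. We track the total weight of the vertices that have joined, and the total weight of those that are not dead. If the first is small, few vertices die and the second is large. If the second is large, few vertices are unblocked and the first grows slowly. This feedback keeps a polynomial gap between the two for $\Omega(k\log k)$ steps. Vertices on a constant fraction of the scales are live and blocked throughout that period.

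\begin{proof}[Proof of (c)]
Let $T=k^{1/4}$ and $\gamma=T\ln T/k$. Give each vertex an independent weight $\eta$ with density $1/(\eta\ln T)$ on $[1/T,1]$. Given the weights, join $u$ and $v$ independently with probability $1-e^{-\gamma\eta_u\eta_v}$. The distribution is invariant under relabeling, so we may generate the graph directly on the labels. It suffices to bound $\E F$ for this random graph.

Give each task a Poisson clock of rate $1$, and return a task of the window whenever its clock rings. The resulting sequence of steps is that of the uniform scheduler. The first $k$ labels are in the window from time $0$ until they are removed. A larger neighbor of $v$ cannot join while $v$ is live. So, for $t\le k$, the evolution of the first $t$ labels is determined by their weights, mutual edges and clocks. Let $\mathcal F_t$ denote this information. We continue to call a dead vertex dead after its removal.

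Let $\varepsilon=1/200$ and $g=\lfloor(\log_2T)/8\rfloor$. For $1\le i\le g$ and $0\le t\le k$, define
\[
J_i(t)=\gamma\sum_{\substack{u\le t\\ \text{joined by time }i\varepsilon}}\eta_u,
\qquad
M_i(t)=\gamma\sum_{\substack{u\le t\\ \text{not dead at time }i\varepsilon}}\eta_u .
\]
Given $\mathcal F_t$ and its own weight $\eta$, label $t+1$ is not dead at time $i\varepsilon$ with probability $e^{-\eta J_i(t)}$. Hence
\begin{equation}\label{eq:M}
\E[M_i(t+1)-M_i(t)\mid\mathcal F_t]=\frac Tk\int_{1/T}^1e^{-\eta J_i(t)}\,d\eta .
\end{equation}
To join during $((j-1)\varepsilon,j\varepsilon]$, its clock must ring in that interval, and all its smaller neighbors must be dead at time $j\varepsilon$. These two events are conditionally independent, so this has probability at most $\varepsilon e^{-\eta M_j(t)}$. Using $\int_0^1e^{-\eta M}d\eta\le2/(1+M)$, we get
\begin{equation}\label{eq:J}
\E[J_i(t+1)-J_i(t)\mid\mathcal F_t]\le\frac Tk\sum_{j=1}^i\frac{2\varepsilon}{1+M_j(t)} .
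\end{equation}
All increments lie in $[0,\gamma]$, and $k\gamma^2=(\ln T)^2/\sqrt k$. By Azuma's inequality and a union bound, with probability $1-o(1)$ every $J_i(t)$ and $M_i(t)$ is within $1/2$ of the sum of its conditional expected increments. Assume this event.

Put $z_t=1+tT/k$ and $K_i(t)=2^iz_t^{1/4}$. Then $2\le K_i(t)\le2T^{3/8}\le T/2$. We show by induction on $t$ that, for all $i$,
\begin{equation}\label{eq:barrier}
J_i(t)\le K_i(t)\qquad\text{and}\qquad1+M_i(t)\ge\frac{z_t}{6K_i(t)} .
\end{equation}
Both hold at $t=0$. Suppose that they hold for all $t'<t$, and write $K=K_i(t)$. Then $J_i(t')\le K$, so the integral in~\eqref{eq:M} at $t'$ is at least $e^{-1}(1/K-1/T)\ge1/(6K)$. Thus
\[
1+M_i(t)\ge\frac12+\frac{z_t-1}{6K}\ge\frac{z_t}{6K}.
\]
Next, by~\eqref{eq:J} and the induction hypothesis,
\[
J_i(t)\le\frac12+\frac Tk\sum_{t'<t}\sum_{j=1}^i12\varepsilon\,2^jz_{t'}^{-3/4}
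\le\frac12+96\varepsilon\,2^iz_t^{1/4}\le K .
\]
Here we used $\frac Tk\sum_{t'<t}z_{t'}^{-3/4}\le\frac Tk+4(z_t^{1/4}-1)\le4z_t^{1/4}$. This proves~\eqref{eq:barrier}.

In particular, for each $k/2\le t<k$, the $\mathcal F_t$-measurable event
\[
J_g(t)\le2T^{3/8}\qquad\text{and}\qquad1+M_g(t)\ge T^{5/8}/11
\]
has probability $1-o(1)$, uniformly in $t$. Independently, label $t+1$ has weight $\eta\in[T^{-3/5},T^{-2/5}]$ with probability $1/5$. When both occur, $\eta J_g(t)=o(1)$ and $\eta M_g(t)\to\infty$. Then, with probability $1-o(1)$, no smaller neighbor of $t+1$ has joined by time $g\varepsilon$, and some smaller neighbor is not dead at that time.

In that case $t+1$ is blocked throughout $[0,g\varepsilon]$, and every ring of its clock in this period is a failed delete. The event just described is independent of that clock. Summing over $t$,
\[
\E F\ge\big(\tfrac1{10}-o(1)\big)\,k\,g\varepsilon=\Omega(k\log k).\qedhere
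\]
\end{proof}

\section{Future Work}

Our upper bounds for MIS apply to maximal matching, but the graph in Theorem~\ref{thm:lower}(c) is not constructed as a line graph. We do not know whether greedy matching wastes only $O(k)$ steps under the uniform scheduler. Another question is whether a MultiQueue with reinsertions behaves like the uniform scheduler or is closer to the quadratic worst case. Finally, as in~\cite{ABKN}, our model is sequential and counts scheduler operations. Tight bounds for concurrent executions, or for the number of edges inspected, remain open.

\appendix
\section{Proof of Lemma~\ref{lem:count}}\label{app}

The argument is that of~\cite{DMM}, started at time $t$. Reveal the remaining labels one at a time. When $t'\ge t$ labels are known, a \emph{stub} is a path $x_0=y,x_1=z,\dots,x_p$, with $p\ge1$, such that:
\begin{itemize}
\item $x_0,\dots,x_{p-2}$ have been revealed in this order, and $x_{i+1}$ survives $x_i-1$ for $i\le p-2$;
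\item $x_{p-1}$ is unrevealed, and $x_p$ survives $t'$.
\end{itemize}
A stub is \emph{completed} if $x_{p-1}$ is the next vertex revealed. Every path counted in the lemma is a completed stub, and every new stub extends one that has just been completed.

Fix a stub, and let $d$ be the number of neighbors of $x_p$, other than $x_{p-1}$, that survive $t'$. If $x_{p-1}$ is revealed next, the stub is completed and gives rise to at most $d$ new stubs. If one of those $d$ neighbors is revealed next, it enters $I$ and the stub disappears. All unrevealed vertices are equally likely to come next. Hence the number of current stubs plus the number of completed stubs is a supermartingale. Its initial value is at most $1$. \qed

\end{document}
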